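\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}

\title{Arbitrary Yukawa textures from non-invertible symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which patterns of couplings can be enforced by non-invertible selection rules. For three generations and two Higgs doublets, we find the least order of the gauged group for every pair of quark textures. The $\Z_2$ gauging of $\Z_{24}$ gives every pair that any $\Z_2$ gauging can give, and the $\Z_3$ gauging of $\Z_8\times\Z_8$ gives all pairs. With one Higgs doublet, the $\Z_4$ gauging of $\Z_{29}$ realizes all quark and lepton Yukawa textures, and no gauged group of smaller order does so. For arbitrary field content, we prove a converse of the tree-level theorem of Kaidi, Tachikawa and Zhang: up to any given degree, every set of operators closed under tree diagrams is exactly the set allowed by a discrete gauging of a finite Abelian group.
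\end{abstract}

\section{Introduction}

The Standard Model accommodates the masses and mixings of quarks and leptons without explaining them. An old proposal for reducing the number of parameters is that some Yukawa couplings vanish \cite{Weinberg,Fritzsch}. Any such texture can be enforced by an Abelian symmetry if enough scalar fields are added \cite{GJLT}. With one Higgs field per sector, however, an Abelian symmetry gives only block patterns.

Non-invertible selection rules are more flexible. Fields are labeled by elements of a fusion algebra, and a coupling is allowed when the product of the labels contains the identity. Kaidi, Tachikawa and Zhang showed that such rules are respected by all tree diagrams, although loops violate them in general \cite{KTZ} (see also Ref.~\cite{Heckman}). The $\Z_2$ gauging of $\Z_M$ is an example that arises in magnetized compactifications \cite{KO}. Kobayashi, Otsuka and Tanimoto worked out its Yukawa matrices for $M=3,\dots,7$, and found the nearest neighbor interaction (NNI) texture among them \cite{KOT}.

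Later work has enlarged this list. Combinations of quark matrices and of lepton matrices were studied for small $M$ in Refs.~\cite{KNOT,KOTU}, and the lepton patterns of the minimal seesaw model were listed in Ref.~\cite{JQD1}. More general discrete gaugings were constructed in Refs.~\cite{Dong,QJD}. The $\Z_3$ gauging of $\Z_{19}$ yields the seven viable two-zero neutrino textures \cite{QJD}. Most recently, Jiang, Qu and Ding scanned the $\Z_3$ and $S_3$ gaugings of $\Z_N\times\Z_N$ for $N\le5$ \cite{JQD2}. They obtained the fifteen full-rank patterns of a single Yukawa matrix, as well as viable pairs of quark matrices with nine zeros.

These studies start from an algebra and list its textures. Our purpose is to solve the inverse problem: given the wanted and unwanted couplings in all sectors at once, does a suitable selection rule exist, and how large must the gauged group be? Results~\ref{r:2}--\ref{r:4} give sharp answers for Yukawa matrices, with no restriction on the size of the Abelian group being gauged. Result~\ref{r:gen} settles existence for arbitrary fields and operators, among all commutative fusion algebras.

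Section~\ref{sec:sym} sets up the selection rules. Section~\ref{sec:tex} derives the results in increasing order of the gauged group. Section~\ref{sec:ph} applies them to quarks and leptons, and section~\ref{sec:con} concludes.

\section{Non-invertible symmetries}
\label{sec:sym}

Let $A$ be a finite Abelian group, written additively, and let $\Gamma$ be a group of automorphisms of $A$. In the $\Gamma$ gauging of $A$, each field $\phi$ carries a class
\begin{align}
[x]=\{\gamma x\mid\gamma\in\Gamma\},
\end{align}
and its conjugate $\bar\phi$ carries $[-x]$. A coupling $\phi_1\cdots\phi_k$ is allowed when
\begin{align}
\gamma_1x_1+\cdots+\gamma_kx_k=0\qquad\text{for some }\gamma_1,\dots,\gamma_k\in\Gamma .
\label{rule}
\end{align}
The case of Ref.~\cite{KOT} is $A=\Z_M$ with $\Gamma=\{\pm1\}$. Trivial $\Gamma$ gives an ordinary symmetry.

The rule ignores derivatives and Lorentz and gauge indices. We therefore regard an operator as a commutative monomial in finitely many fields and their conjugates, and call the number of factors its degree. Gauge and Lorentz invariance are imposed separately.

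We call a set $S$ of operators \emph{closed} if it has the following properties.
\begin{itemize}
\item[(C1)] $S$ contains $1$ and every $\phi\bar\phi$.
\item[(C2)] If $O,O'\in S$, then $\bar O\in S$ and $OO'\in S$.
\item[(C3)] If $O\phi\in S$ and $\bar\phi O'\in S$, then $OO'\in S$.
\end{itemize}
The operators allowed by Eq.~\eqref{rule} form a closed set. For (C3), one acts with $\Gamma$ on the second relation until the charge of $\bar\phi$ is opposite to that of $\phi$, and adds the two relations. The operators allowed by any commutative fusion algebra or finite hypergroup also form a closed set. In that setting, (C3) is the tree-level theorem of Ref.~\cite{KTZ}, section 2.3.2.

We write $\langle V\rangle$ for the smallest closed set containing a set $V$. Its elements are products of two kinds of factors: terms $\phi\bar\phi$, and the external legs of tree diagrams whose vertices belong to $V$ or its conjugate. Indeed, all such products are required by (C1)--(C3), and joining two collections of trees along one line creates no loop.

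\section{Textures from non-invertible symmetries}
\label{sec:tex}

Consider the couplings $(Y_U)_{ij}Q_iu^c_jH_U$ and $(Y_D)_{ij}Q_id^c_jH_D$. A texture is \emph{realized} if its zeros are forbidden and all its other entries are allowed. In supersymmetric or type II two-doublet models, the Higgs classes $[h_U]$ and $[h_D]$ are independent. With one doublet, $h_U=-h_D$. We take three generations unless stated otherwise.

Let $Q_i$ carry $[q_i]$, and let a singlet fermion carry $[-z]$. They couple through a Higgs field of class $[h]$ exactly when $[z]$ belongs to
\begin{align}
\N_h(q_i)=\{[q_i+\gamma h]\mid\gamma\in\Gamma\}=\{[x+h]\mid x\in[q_i]\}.
\label{nbr}
\end{align}
The \emph{type} of $[z]$ is the set of rows $i$ for which this holds. Likewise, the type of a column is the set of rows in which it is non-zero. We abbreviate $\{1,3\}$ as $13$, and so on. The singlet classes can be chosen independently. Hence a texture is realized with given $q_i$ and $h$ if and only if each of its column types is the type of some class.

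To \emph{reduce} a pair of textures, we identify rows that have the same pattern in both matrices, and identify columns of the same matrix that have the same pattern. We then define
\begin{align}
\Delta=\text{the largest number of non-zero entries in a row or column of either reduced matrix}.
\end{align}
Leaving aside $Y_U=Y_D=0$, we have $\Delta\in\{1,2,3\}$. Different reduced rows need different classes, and so do different reduced columns of one matrix. Through a given Higgs field, a doublet class couples to at most $|\Gamma|$ singlet classes, and vice versa. Thus
\begin{align}
|\Gamma|\ge\Delta .
\label{bound}
\end{align}

We will show that this elementary bound is always attained with two Higgs doublets. For $\Delta=1$, an ordinary $\Z_4$ suffices. Give the reduced rows distinct non-zero charges and set $h_U=h_D=0$. Then take $z=q_i$ for a column that meets the reduced row $i$, and $z=0$ for a vanishing column.

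\subsection{$|\Gamma|=2$}

\begin{result}\label{r:2}
With two Higgs doublets, a pair of textures is realized by the $\Z_2$ gauging of $\Z_M$ for some $M$ if and only if $\Delta\le2$. The value $M=24$ realizes all such pairs, and no smaller value does.
\end{result}

Necessity is Eq.~\eqref{bound}. For sufficiency, take $M=24$, with classes $[0],\dots,[12]$. If there are at most two reduced rows, we assign them $[1]$ and $[3]$ and set $h_U=h_D=1$. The classes $[0],[2],[4],[6]$ then supply all four types.

Suppose that there are three reduced rows. The condition $\Delta\le2$ excludes the type $123$, and it lets each row belong to at most two of the types in one matrix. According to the number of two-element types present, the non-empty column types of each matrix lie in one of the families
\begin{align}
T=\{12,13,23\},\qquad P_j=\{i,k,ij,jk\},\qquad F_{ij}=\{1,2,3,ij\},
\end{align}
where $\{i,j,k\}=\{1,2,3\}$. Up to relabeling the rows and exchanging the sectors, the pairs of different families are
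\begin{align}
(P_2,P_1),\quad(P_2,F_{13}),\quad(P_2,F_{23}),\quad(F_{13},F_{23}),\quad(P_2,T),\quad(F_{23},T).
\end{align}
Table~\ref{t:2} realizes each pair with common doublet classes. For two equal families we take $h_U=h_D$. The empty type is always available, since at most six of the thirteen classes appear in one line.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccc|c}
$(q_1,q_2,q_3)$&$h$&$\N_h(q_1)$&$\N_h(q_2)$&$\N_h(q_3)$&Family\\\hline
$(1,3,5)$&1&0, 2&2, 4&4, 6&$P_2$\\
&2&1, 3&1, 5&3, 7&$P_1$\\
&3&2, 4&0, 6&2, 8&$F_{13}$\\
&4&3, 5&1, 7&1, 9&$F_{23}$\\\hline
$(2,6,10)$&2&0, 4&4, 8&8, 12&$P_2$\\
&4&2, 6&2, 10&6, 10&$T$\\\hline
$(1,7,9)$&1&0, 2&6, 8&8, 10&$F_{23}$\\
&8&7, 9&1, 9&1, 7&$T$
\end{tabular}
\caption{Assignments in the $\Z_2$ gauging of $\Z_{24}$.}
\label{t:2}
\end{table}

It remains to exclude $M<24$. Suppose that a matrix has columns of types $ij$ and $jk$. Their classes must be $[q_j\pm h]$, so
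\begin{align}
\{[q_i],[q_k]\}=\{[q_j+a],[q_j-a]\},\qquad a=2h,
\label{path}
\end{align}
and the three doublet classes are distinct. We need two consequences.
\begin{itemize}
\item[(i)] If Eq.~\eqref{path} holds with the same $a$ for two choices of $j$, then $3a=0$. Choosing the sign of $a$, we may write the two central charges as $q$ and $q+a$. Then $[q+2a]=[q-a]$, so $3a=0$ or $2q+a=0$. The latter would give $[q+a]=[q]$.
\item[(ii)] If $3a=0$, the matrix has no column of type $i$. With $q_i=q_j+2h$, the classes in $\N_h(q_i)$ are $[q_j+h]$ and $[q_j+3h]=[q_j-3h]$. These also couple to the rows $j$ and $k$, respectively.
\end{itemize}

First take the column types $\{12,13,23\}$ for $Y_U$ and $\{1,12,23\}$ for $Y_D$. Put $q=q_2$, $a=2h_U$ and $b=2h_D$. By (i), $a$ has order three, and by (ii), $b\ne\pm a$. After a choice of the sign of $b$, Eq.~\eqref{path} therefore gives
\begin{align}
q+b=-(q+a),\qquad q-b=-(q-a).
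\end{align}
Thus $4q=0$, while $2q\ne0$ because $[q+a]\neq[q-a]$. Hence $12$ divides $M$.

For $M=12$, take the column types $\{1,12,23\}$ and $\{2,12,13\}$. In each sector $a=2h$ is even, $2a\ne0$ because the doublet classes are distinct, and $3a\ne0$ by (ii). So $a=\pm2$ in both sectors, which contradicts (i). This proves Result~\ref{r:2}.

\subsection{$|\Gamma|=3$}

\begin{result}\label{r:3}
With two Higgs doublets, the $\Z_3$ gauging of $\Z_8\times\Z_8$ realizes every pair of textures. Consequently, the least order of a gauged group realizing a given pair is exactly $\Delta$. With one Higgs doublet, the pair
\begin{align}
Y_U=\begin{pmatrix}*&*&*\\ *&*&0\\ *&0&*\end{pmatrix},\qquad
Y_D=\begin{pmatrix}*&*&0\\0&*&0\\0&0&*\end{pmatrix}
\label{nogo}
\end{align}
is not realized for any $A$ with $|\Gamma|\le3$.
\end{result}

A matrix has at most three column types. Its non-empty types therefore lie in one of
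\begin{align}
E=\{1,2,3,12,13,23\},\qquad K=\{12,13,23,123\},\qquad B_{ij}=\{1,2,3,ij,123\}.
\end{align}
We use $E$ if $123$ is absent, $K$ if $123$ occurs with two different two-element types, and some $B_{ij}$ otherwise. Up to relabeling, the pairs of different families are $(B_{12},B_{13})$, $(B_{23},K)$, $(K,E)$ and $(B_{23},E)$.

Let $\Z_3$ act on $\Z_8\times\Z_8$ as in Refs.~\cite{Dong,JQD2}, so that the classes are
\begin{align}
\{(m,n),\ (-n,m-n),\ (n-m,-m)\}.
\end{align}
Each non-zero class has exactly one element in which $m$ contains fewer factors of $2$ than $n$, where $0$ counts as $8$. We label the class by the two digits $mn$ of this element. Table~\ref{t:3}, which follows from Eq.~\eqref{nbr}, realizes all four pairs. There are 22 classes, so the empty type is again available. This proves the statements for two doublets.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccc|c}
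$(q_1,q_2,q_3)$&$h$&$\N_h(q_1)$&$\N_h(q_2)$&$\N_h(q_3)$&Family\\\hline
$(40,60,64)$&20&24, 60, 64&00, 24, 64&20, 40, 64&$B_{12}$\\
&24&20, 60, 64&24, 40, 60&00, 20, 60&$B_{13}$\\\hline
$(20,64,24)$&20&40, 60&20, 40, 64&20, 24, 40&$B_{23}$\\
&40&24, 60, 64&20, 24, 60&20, 60, 64&$K$\\\hline
$(50,14,54)$&40&10, 14, 54&10, 50, 54&10, 14, 50&$K$\\
&10&34, 60, 74&24, 30, 34&30, 64, 74&$E$\\\hline
$(50,12,76)$&10&34, 60, 74&10, 56, 60&10, 60, 72&$B_{23}$\\
&60&30, 56, 72&10, 34, 72&10, 56, 74&$E$
\end{tabular}
\caption{Assignments in the $\Z_3$ gauging of $\Z_8\times\Z_8$.}
\label{t:3}
\end{table}

Now suppose that Eq.~\eqref{nogo} is realized with $h_U=h$, $h_D=-h$ and $|\Gamma|\le3$. Since $\Delta=3$, we have $\Gamma=\Z_3$. The three doublet classes are distinct. Each has three elements by Eq.~\eqref{nbr}, because each row of $Y_U$ meets at least two different columns. For $i\ne j$, define
\begin{align}
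W_{ij}(h)=\#\{(x,y)\in[q_i]\times[q_j]\mid[x+h]=[y+h]\}.
\end{align}
For such a pair $x\neq y$, so $x+h=\gamma(y+h)$ holds for a unique $\gamma$. This equation is equivalent to
\begin{align}
\gamma^{-1}x-h=\gamma^{-1}(\gamma y-h).
\end{align}
The involution $(x,y,\gamma)\mapsto(\gamma^{-1}x,\gamma y,\gamma^{-1})$ thus shows that $W_{ij}(h)=W_{ij}(-h)$. The texture of $Y_U$ requires
\begin{align}
W_{13}\ge2,\qquad W_{23}\ge1.
\label{W}
\end{align}

In the down sector, sort the nine elements $x$ of the doublet classes into boxes according to $[x-h]$. A box holds at most three elements. The boxes of the first two columns of $Y_D$ each contain an element of $[q_1]$ and none of $[q_3]$. The box of the third column contains an element of $[q_3]$ and none of $[q_1]$ or $[q_2]$. At most one element of $[q_1]$ and two elements of $[q_3]$ remain. Since $W_{13}\ge2$, all three do remain and share one box, which is then full. No element of $[q_2]$ shares a box with an element of $[q_3]$. Hence $W_{23}=0$, contrary to Eq.~\eqref{W}. This proves Result~\ref{r:3}.

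\subsection{$|\Gamma|=4$ and more generations}

\begin{result}\label{r:4}
With one Higgs doublet, the $\Z_4$ gauging of $\Z_{29}$ realizes arbitrary textures of $Y_U$, $Y_D$, $Y_E$ and $Y_\nu$ simultaneously. The classes of the doublets and of the Higgs field can be fixed once and for all. For $n$ generations, the least order of $\Gamma$ for which such a fixed assignment exists is $2^{n-1}$, and it is attained with cyclic $A$.
\end{result}

Since $12^2=-1$ modulo $29$, multiplication by $12$ generates a group $\Z_4$. The classes are $[0]$ and
\begin{align}
&[1]=\{\pm1,\pm12\},\quad[2]=\{\pm2,\pm5\},\quad[3]=\{\pm3,\pm7\},\quad[4]=\{\pm4,\pm10\},\notag\\
&[6]=\{\pm6,\pm14\},\quad[8]=\{\pm8,\pm9\},\quad[11]=\{\pm11,\pm13\}.
\end{align}
All of them are self-conjugate. We assign
\begin{align}
H\sim[1],\qquad(Q_1,Q_2,Q_3)\sim(L_1,L_2,L_3)\sim([2],[3],[6]).
\label{assign}
\end{align}
Adding $\pm1$ and $\pm12$ to $2$, $3$ and $6$, we find
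\begin{align}
[2][1]&=[1]+[3]+[4]+[6],\notag\\
[3][1]&=[2]+[4]+[6]+[8],\\
[6][1]&=[2]+[3]+[6]+[11].\notag
\end{align}
The eight classes for a singlet fermion thus give precisely the eight possible columns:
\begin{align}
\begin{array}{c|cccccccc}
\text{singlet class}&[0]&[1]&[8]&[11]&[4]&[3]&[2]&[6]\\\hline
\text{row }1&0&*&0&0&*&*&0&*\\
\text{row }2&0&0&*&0&*&0&*&*\\
\text{row }3&0&0&0&*&0&*&*&*
\end{array}
\label{dict}
\end{align}
Any texture in any sector is obtained by reading its columns from this table. By Result~\ref{r:3}, the order four cannot be lowered, even if $A$ and all assignments may depend on the texture. With fixed doublet and Higgs classes, the number of classes is also minimal, because eight different columns need eight classes.

For $n$ generations, a fixed assignment must supply all $2^{n-1}$ types that contain the first row. Equation~\eqref{nbr} then gives $|\Gamma|\ge2^{n-1}$.

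To attain this bound, let $M=p_1\cdots p_n$ be a product of distinct odd primes. Let $\Gamma\simeq\Z_2^{n-1}$ act on $\Z_M\simeq\prod_j\Z_{p_j}$ by changing an even number of signs, and take $h=(1,\dots,1)$. Each of $[h]$ and $[-h]$ consists of all sign vectors with a fixed product $\eta=\pm1$. Let $q_i$ have the entry $0$ in position $i$ and $2$ elsewhere.

For a non-empty set $I$ of rows, let $z_I$ have entries $3$ outside $I$ and $1$ on $I$, and then multiply one entry on $I$ by $\eta(-1)^{|I|-1}$. The class $[z_I]$ does not depend on which entry is chosen. For $i\in I$, add to $q_i$ the sign vector that equals $+1$ outside $I$, $-1$ on $I\setminus\{i\}$, and $\eta(-1)^{|I|-1}$ at $i$. Its product is $\eta$, and the sum lies in $[z_I]$. For $i\notin I$, a coupling would require $\pm1=\pm3$ modulo $p_i$, which is impossible. So $[z_I]$ has type $I$. By the same argument, $(3,\dots,3)$ has the empty type. This proves Result~\ref{r:4}.

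\subsection{General $\Gamma$}

We now allow arbitrary fields and operators. Section~\ref{sec:sym} showed that every selection rule defines a closed set. There is no further restriction.

\begin{result}\label{r:gen}
Let $S$ be a closed set of operators in finitely many fields, and let $d\ge3$. There are a finite Abelian group $A$, a group $\Gamma$ of its automorphisms, and an assignment of classes such that an operator of degree at most $d$ is allowed if and only if it belongs to $S$.

In particular, some commutative fusion algebra allows all operators in a set $V$ and forbids all operators in a finite set $X$ if and only if $X\cap\langle V\rangle=\emptyset$.
\end{result}

The second statement follows from the first by taking $S=\langle V\rangle$. To prove the first, we construct a finite graph whose short closed walks spell only operators in $S$, and then turn its edges into charges. The removal of unwanted cycles in Step 2 adapts the method of unwinding cycles that Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN} used for the Herwig--Lascar theorem \cite{HL}. Orbits of a symmetric group on tuples, which appear in Step 3, were related to fusion rules in Ref.~\cite{FW}. No theorem from these works is assumed.

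\paragraph{Step 1: operators of degree one and two.}
If $\phi\in S$, then (C2) and (C3) show that $O\phi\in S$ exactly when $O\in S$. We assign $[0]$ to such fields and remove them.

Next, call $\phi$ and $\psi$ equivalent if $\phi\bar\psi\in S$. By (C1)--(C3), this is an equivalence relation compatible with conjugation, and replacing a field by an equivalent one does not affect membership in $S$. We identify equivalent fields, which may make some fields self-conjugate. The resulting set $S$ is still closed. It has no element of degree one, and its only elements of degree two are the $\phi\bar\phi$.

Let $S_*$ be the finite set of elements of $S$ with degree between $3$ and $d$. We fix an ordering of the factors of each.

\paragraph{Step 2: a graph without unwanted walks.}
A \emph{network} consists of a finite set $\Omega$ of nodes and a set of labeled arrows $(a,\phi,b)$ with $a\neq b$. We require that the reverse $(b,\bar\phi,a)$ of an arrow is also an arrow. An arrow and its reverse form one \emph{edge}.

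The labels along a closed walk spell an operator. The walk is \emph{bad} if this operator is not in $S$. A \emph{polygon} is a closed walk without repeated nodes. We call a network \emph{balanced} if it carries the following probability distributions, all with rational values:
\begin{itemize}
\item for each field $\phi$, a distribution $\mu_\phi$ on the arrows labeled $\phi$, such that reversal maps $\mu_\phi$ to $\mu_{\bar\phi}$;
\item for each $O=\phi_1\cdots\phi_k\in S_*$, a distribution $\pi_O$ on the polygons with successive labels $\phi_1,\dots,\phi_k$, under which the $s$-th arrow has distribution $\mu_{\phi_s}$ for every $s$.
\end{itemize}

We show by induction that, for every $\ell\le d$, there is a balanced network with no bad closed walk of length at most $\ell$. For $\ell=1$, take $d$ nodes, all possible arrows, and uniform distributions.

Now let $\ell\ge2$, and take a balanced network with no bad closed walk shorter than $\ell$. Let $\mathcal C$ be the finite set of its bad closed walks of length $\ell$, and let $c\in\mathcal C$. Then $c$ is a polygon. Otherwise it would split into two shorter closed walks, and its operator would lie in $S$ by (C2). Its edges are distinct; for $\ell=2$ this follows from (C1). We claim that
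\begin{align}
\text{every polygon $P$ spelling an element of $S_*$ has at least two edges outside $c$.}
\label{claim}
\end{align}

For $\ell=2$, the walk $c$ consists of two parallel edges. The polygon $P$ has length at least three and contains at most one of them, so the claim holds.

For $\ell\ge3$, we first note that every edge joining two nodes of $c$ belongs to $c$. An edge between non-adjacent nodes would cut $c$ into two shorter closed walks, and (C3) would put the operator of $c$ in $S$. An edge between adjacent nodes forms a closed walk of length two with the corresponding edge of $c$. This walk is not bad, so it spells $\phi\bar\phi$, and the two edges coincide.

Suppose now that $P$ had at most one edge outside $c$. Then all nodes of $P$ would lie on $c$, and hence so would all its edges. Thus $P$ would be $c$, up to its starting point and direction. This is impossible because $c$ is bad, and Eq.~\eqref{claim} follows.

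For each $c\in\mathcal C$, put $\epsilon_c(e)=1$ on its first edge and $\epsilon_c(e)=0$ on its other edges. We define a new network with nodes $(a,t)\in\Omega\times\Z_2^{\mathcal C}$. Its arrows are all the lifts $((a,t),\phi,(b,t'))$ of the old arrows $e=(a,\phi,b)$ that satisfy
\begin{align}
t_c+t'_c=\epsilon_c(e)\pmod 2\qquad\text{for every $c\in\mathcal C$ containing the edge of $e$}.
\label{lift}
\end{align}
A bad closed walk of length at most $\ell$ in the new network would project to some $c\in\mathcal C$. Along it, the bit $t_c$ would flip exactly once, so the walk could not close. Hence no such walk exists.

It remains to check balance. Define the new $\mu_\phi$ by drawing an old arrow and then a uniformly random lift. Define the new $\pi_O$ by drawing an old polygon $P$ and then choosing the bits on its nodes uniformly, subject to Eq.~\eqref{lift} on its edges.

Fix $c$. By Eq.~\eqref{claim}, deleting the edges of $P$ outside $c$ cuts $P$ into at least two arcs, some of which may be single nodes. The constraints on $t_c$ are therefore solvable, and they leave one free bit for each arc. On an edge of $P$ inside $c$, the pair $(t_c,t'_c)$ is uniform on its two permitted values. An edge of $P$ outside $c$ joins different arcs, so the pair is uniform on all four values. The bits for different $c$ are independent. Thus every arrow of $P$ receives a uniformly random lift, and the new network is balanced. This completes the induction.

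\paragraph{Step 3: charges.}
Take the network for $\ell=d$. Let $N$ be a common denominator of all its probabilities, and let $p>d$ be prime. We set
\begin{align}
A=(\Z_p^{\Omega})^N,\qquad\Gamma=S_N,
\end{align}
where the symmetric group permutes the $N$ components. To an arrow $e=(a,\phi,b)$ we associate the vector $\partial e=\delta_b-\delta_a\in\Z_p^\Omega$, where $\delta_a$ is the unit vector of the node $a$.

The class of $\phi$ consists of all orderings of the list in which each arrow $e$ contributes $N\mu_\phi(e)$ copies of $\partial e$. This is a single $\Gamma$ orbit, and the class of $\bar\phi$ is its negative. In particular, every $\phi\bar\phi$ is allowed.

Let $O=\phi_1\cdots\phi_k\in S_*$. List $N$ polygons with multiplicities $N\pi_O$. Their $s$-th arrows define an element of $A$, which lies in the class of $\phi_s$ by balance. These $k$ elements add up to zero, because every polygon is closed. So $O$ is allowed.

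Conversely, let $\phi_1\cdots\phi_k$ be allowed, with $k\le d$. The first of the $N$ components of Eq.~\eqref{rule} provides arrows $e_s$ labeled $\phi_s$ such that
\begin{align}
\partial e_1+\cdots+\partial e_k=0\pmod p .
\end{align}
Since $k<p$, this holds over the integers. At each node, as many of these arrows enter as leave, so they decompose into closed walks. Each walk has length at most $d$ and therefore spells an element of $S$. By (C2), $\phi_1\cdots\phi_k\in S$. This proves Result~\ref{r:gen}.

\medskip
The classes just constructed are conjugacy classes of the finite group $A\rtimes\Gamma$. Up to any fixed degree, general commutative fusion algebras therefore give no selection rules beyond those of conjugacy classes.

A non-Abelian $\Gamma$ cannot be avoided in Result~\ref{r:gen}. Suppose that $\Gamma$ is Abelian, as it is for every gauging of $\Z_M$, and that $\chi\chi\bar s_1$ and $\chi\chi\bar s_2$ are allowed. If $\chi$ carries $[x]$, the classes of $s_1$ and $s_2$ contain $y_1=(1+\alpha)x$ and $y_2=(1+\beta)x$ for some $\alpha,\beta\in\Gamma$. Then
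\begin{align}
y_1+\beta y_1-y_2-\alpha y_2=0,
\end{align}
so $s_1^2\bar s_2^2$ is allowed. However, every tree built from the two cubic vertices has an external $\chi$ or $\bar\chi$. By Result~\ref{r:gen}, a non-Abelian gauging can forbid this quartic operator.

\section{Phenomenological implications}
\label{sec:ph}

\subsection{Quark sector}

Textures with diagonal $Y_U$ and three zeros in $Y_D$ describe quark mixing with a minimal number of parameters \cite{TY}, and they have been applied to the strong CP problem \cite{LY}. One example was obtained in Ref.~\cite{KOT}. Result~\ref{r:2} decides all cases. A diagonal $Y_U$ keeps the three rows distinct, so $\Delta\le2$ forbids a full column in $Y_D$. If no column is full, each has exactly one zero, the column types lie in $T$, and $\Delta=2$. Thus, with two Higgs doublets, such a pair arises from the $\Z_2$ gauging of some $\Z_M$ if and only if each column of $Y_D$ contains one zero.

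The viable patterns of this kind were obtained from the $S_3$ gauging of $\Z_5\times\Z_5$ in Ref.~\cite{JQD2}. The assignment \eqref{assign} gives these and all other pairs with a gauged group of order four. For example,
\begin{align}
u^c\sim([1],[8],[11]),\qquad d^c\sim([8],[6],[2])
\end{align}
lead to
\begin{align}
Y_U=\begin{pmatrix}*&0&0\\0&*&0\\0&0&*\end{pmatrix},\qquad
Y_D=\begin{pmatrix}0&*&0\\ *&*&*\\0&*&*\end{pmatrix}.
\end{align}
This pair has $\Delta=3$, so no $\Z_2$ gauging realizes it. The NNI texture corresponds to $u^c\sim d^c\sim([8],[3],[2])$.

Result~\ref{r:gen} also covers models with several Higgs fields in each sector. Let $V$ be any set of cubic operators closed under conjugation. A tree with two or more cubic vertices has at least four legs. The elements of $\langle V\rangle$ of degree at most three are therefore just $1$, the $\phi\bar\phi$, and $V$ itself. Hence every pattern of cubic couplings, for any field content, is realized with diagonal kinetic terms.

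The same result identifies the higher-dimensional operators that must accompany a given texture. Such operators were studied for particular $\Z_2$ gaugings in Ref.~\cite{SMEFT}. An operator is allowed by \emph{every} fusion algebra that allows the Yukawa couplings $V$ exactly when it lies in $\langle V\rangle$. Any finite number of the others can be forbidden at once.

\subsection{Lepton sector}

Equation~\eqref{dict} gives arbitrary textures of $Y_E$ and $Y_\nu$. Since the classes are self-conjugate, a Majorana mass connects two right-handed neutrinos only when their classes coincide. If the columns of $Y_\nu$ have different patterns, $M_R$ is therefore diagonal, with all diagonal entries allowed. The seesaw example of Ref.~\cite{KOT} is one such case.

For the Weinberg operator, let $V$ consist of any chosen Yukawa couplings and any chosen operators $L_iL_jHH$. The cubic elements of $\langle V\rangle$ are the chosen ones and their conjugates. A quartic element is a single vertex, a tree with two Yukawa vertices, or a product of two factors $\phi\bar\phi$. The last two possibilities conserve lepton number, so they produce no further $L_iL_jHH$. By Result~\ref{r:gen}, each of the $2^6$ symmetric neutrino textures can be combined with arbitrary textures of $Y_E$, $Y_U$ and $Y_D$, using one Higgs doublet. This extends the two-zero constructions of Ref.~\cite{QJD} to all patterns, although with a much larger group.

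\section{Conclusions}
\label{sec:con}

We have determined the patterns of couplings that non-invertible selection rules can enforce. Up to any fixed degree, closure under tree diagrams is necessary and sufficient, and discrete gaugings of finite Abelian groups exhaust the possibilities.

For three generations, small groups suffice. With two Higgs doublets, the least order of the gauged group is the number $\Delta$ read off from the quark textures. The $\Z_2$ gaugings give no new pair of textures beyond those of $M=24$. With one doublet, order four is necessary and sufficient to cover all Yukawa textures, and Eq.~\eqref{dict} gives the assignments. The predictive content of a texture model therefore comes from the choice of a particular algebra and assignment.

These statements concern tree-level selection rules, and loop corrections will in general fill in zeros that no ordinary symmetry protects \cite{KTZ}. The groups constructed for Result~\ref{r:gen} are very large, and we have not minimized them. It remains open to find the smallest gauging that also covers all Majorana textures, and to see whether the $\Z_4$ gauging of $\Z_{29}$ with the assignment \eqref{assign} arises from a compactification.

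\end{document}
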